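# Propagation along and across periodic corridors for arbitrary reaction terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the speed of an invasion depends on its direction in a planar habitat made of periodically arranged stripes. Interface conditions are allowed and the reaction is arbitrary, so that the speed need not be determined by a linearization. We prove a differential inequality for the speed as a function of the angle, whose only parameter is the ratio of the extreme diffusivities. For constant diffusivity, it says that the speed increases as the direction turns towards the stripes, while its quotient by the sine of the angle to their normal decreases. This monotonicity was previously known for KPP reactions. We then show that these two properties characterize the uniform limits of speed functions. We also give a necessary and sufficient condition for invasion in all directions not normal to the stripes. Finally, we show that the monotonicity can fail for every nonconstant diffusivity.

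## 1. Introduction

Roads, rivers and cultivated fields often cut a landscape into parallel bands. Such bands act both as corridors and as barriers, and a basic question of spatial ecology is how the speed of an invasion depends on its direction relative to them.

Shigesada, Kawasaki and Teramoto [21] introduced the periodic patch model in one dimension. Kinezaki, Kawasaki, Takasu and Shigesada [12] studied its planar striped version with logistic growth, where the range expands fastest along the stripes and slowest across them. For KPP reactions and constant diffusivity, Liang, Lin and Matano [13, Theorem 2.17] proved that the speed is monotone in the angle. Their proof uses the expression of the speed through principal eigenvalues at the zero state, together with a variational formula of Nadin [18].

Much less is known in the presence of an Allee effect. Maciel and Lutscher [16] obtained approximate speeds by homogenization, and Dowdall, LeBlanc and Lutscher [5] studied pinning. Griette, Hamel, Zhang and Zhao [9] recently established spreading properties and pulsating fronts for alternating KPP and bistable patches on the line. They single out the lack of an eigenvalue formula for the speed as a main difficulty, and they ask for a characterization of blocking. In higher dimensions, the speed is continuous in the direction for monostable and ignition reactions [1], and differentiable for bistable fronts with nonzero speeds [10]. In general periodic media it obeys no law beyond a sign condition: Ding and Giletti [4] prescribed bistable speeds arbitrarily in any finite set of rational directions. To our knowledge, no general comparison between directions was available for striped habitats outside the linearly determined case.

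In this paper we consider
$$u_t=\mathcal Au+f(x,u),\qquad \mathcal Au:=\frac1{\rho(x)}\operatorname{div}\big(\rho(x)d(x)\nabla u\big),\qquad X=(x,y)\in\mathbb R^2. \tag{1.1}$$
The weight $\rho$ and the diffusivity $d$ are measurable, $l$-periodic and bounded between positive constants. The reaction $f$ is measurable and $l$-periodic in $x$, locally Lipschitz in $u$ uniformly in $x$, and $f(x,0)=0$. Solutions are understood in the weak sense. A *periodic* function is an $l$-periodic function of $x$ alone.

The planar version of the model of [9] is a special case. There, stripes of widths $l_1,l_2$ alternate and $u_t=d_i\Delta u+f_i(u)$ in those of type $i$. At the interfaces, $u$ is continuous and $u_x|_{\text{type }1}=\sigma u_x|_{\text{type }2}$. This is (1.1) with $\rho=1/d_1$ and $\rho=\sigma/d_2$ in the two types of stripes.

We determine the constraints that the striped geometry imposes on the speed, with no assumption on the sign of $f$, on the intermediate steady states, or on the existence of fronts.

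## 2. Main results

### 2.1. The invasion speed

The invading state is a positive periodic steady state $p$ that is stable from below in the following sense.

**(H)** There is a periodic $z\in H^1_{loc}$ with $0<z<p$ such that $\mathcal Az+f(x,z)$ lies between two positive constants, and $p$ is the only periodic steady state between $z$ and $p$.

For $f$ of class $C^1$ in $u$, this holds if $p$ is linearly stable, with $z=p-\varepsilon\phi$. It also holds if $0$ is linearly unstable and $p$ is the minimal positive periodic steady state, with $z=\varepsilon\phi$. In each case $\phi$ is the corresponding principal eigenfunction. These are the two situations of [9, Theorems 2.3–2.5]. Ignition and multistable reactions are covered as well.

Let $e_\alpha=(\cos\alpha,\sin\alpha)$, so that $\alpha=0$ crosses the stripes and $\alpha=\pi/2$ follows them. Let $u^\alpha$ be the solution with initial datum $z(x)\mathbf 1_{\{X\cdot e_\alpha\le0\}}$. As in Weinberger [23], we define
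$$c^*(\alpha):=\sup\Big\{c\in\mathbb R:\ \lim_{t\to\infty}\ \sup_{X\cdot e_\alpha\le ct}|u^\alpha(t,X)-p(x)|=0\Big\}.$$
This number is finite by (A.1). It is the minimal speed of pulsating fronts in the monostable case, and the speed of the front in the bistable case. Since $c^*(-\alpha)=c^*(\alpha)$, we take $\alpha\in[0,\pi]$.

### 2.2. Dependence on the direction

Let $d_-$ and $d_+$ be the essential infimum and supremum of $d$, and set
$$\kappa:=\frac{d_+-d_-}{2\sqrt{d_+d_-}}.$$

**Theorem 2.1.** *Assume* (H).

(i) *Either $c^*\equiv0$ in $(0,\pi)$, or $c^*$ is locally Lipschitz and never vanishes in $(0,\pi)$, and*
$$\Big|\,2\sin\alpha\,\frac{(c^*)'(\alpha)}{c^*(\alpha)}-\cos\alpha\,\Big|\le\sqrt{\cos^2\alpha+\kappa^2}\quad\text{a.e.} \tag{2.1}$$
*In both cases, $c^*(0)\le\liminf_{\alpha\to0}c^*(\alpha)$.*

(ii) *If $d$ is constant and $c^*(\pi/2)\ge0$, then*
$$c^*(\alpha)\ \text{is nondecreasing in }[0,\tfrac\pi2],\qquad \frac{c^*(\alpha)}{\sin\alpha}\ \text{is nonincreasing in }(0,\tfrac\pi2]. \tag{2.2}$$
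*The same holds for $\alpha\mapsto c^*(\pi-\alpha)$. In particular,*
$$c^*(\pi/2)\sin\alpha\le c^*(\alpha)\le c^*(\pi/2)\quad\text{for }0<\alpha<\pi.$$

The bound (2.1) does not involve the reaction, the patch widths or the interface parameter $\sigma$. By (i), the sign condition in (ii) holds as soon as the speed is positive in one direction. Thus, when $d_1=d_2$, the speeds obtained in [9] are the smallest among all directions of the planar model.

The next result shows that there is no further closed constraint on $[0,\pi/2]$.

**Theorem 2.2.** *A continuous function $\gamma:[0,\pi/2]\to[0,\infty)$ is a uniform limit of speed functions of equations* (1.1) *with constant $d$ if and only if it has the two properties* (2.2). *The approximating equations can be taken with $\rho=d=1$, two types of stripes, and a multistable reaction in each.*

### 2.3. Blocking

For periodic $v\in H^1_{loc}$, let
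$$E(v):=\int_0^l\rho\Big(\frac d2\,v'^2-\int_0^{v}f(x,s)\,ds\Big)dx .$$

**Theorem 2.3.** *Assume* (H). *The following are equivalent:*

(a) *$c^*(\alpha)>0$ for some $\alpha\in(0,\pi)$;*

(b) *$c^*(\alpha)>0$ for all $\alpha\in(0,\pi)$;*

(c) *$E(p)<E(v)$ for every periodic $v\not\equiv p$ with $0\le v\le p$.*

Hence, for all patch widths, a state satisfying (c) can be blocked only in the two directions normal to the stripes.

### 2.4. Unequal diffusivities

Theorem 2.1(ii) requires a constant diffusivity.

**Theorem 2.4.** *Let $d_-<d_+$, $\rho=1/d$ and $\alpha\in(0,\pi)\setminus\{\pi/2\}$. There is a reaction $f$, bistable on $[0,1]$ for every $x$, such that $c^*(\alpha)>c^*(\pi/2)>0$ for $p=1$.*

### 2.5. Discussion

When the Freidlin–Gärtner formula applies [19], invading solutions with compactly supported data have the asymptotic shape
$$\mathcal W=\{X: X\cdot e_\alpha\le c^*(\alpha)\ \text{for all }\alpha\}.$$
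Suppose that $d$ is constant and all speeds are positive. Then *the radius of $\mathcal W$ is nondecreasing as the direction turns towards the stripes.* Indeed, let $re_\beta\in\mathcal W$ and $0\le\beta\le\beta'\le\pi/2$. By (2.2), the inequality $r\cos(\alpha-\beta')\le c^*(\alpha)$ follows:

- for $0\le\alpha\le\beta$, from $\cos(\alpha-\beta')\le\cos(\alpha-\beta)$;
- for $\beta\le\alpha\le\pi/2$, from $r\le c^*(\beta)\le c^*(\alpha)$;
- for $\pi/2\le\alpha\le\pi$, from $r\sin\alpha\le c^*(\pi/2)\sin\alpha\le c^*(\alpha)$.

The proof of Theorem 2.1 has two parts. First, we stack infinitely many dilated copies of the reaction. The new equation always has monotone wave trains, governed by an elliptic problem on a torus. Their speeds approximate $c^*$, even when (1.1) has a terrace or degenerate steady states. Second, we linearize around the wave train rather than around $0$, and obtain an identity relating the derivatives of its frequency.

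That identity uses the product and the logarithmic quotient of the direct and adjoint eigenfunctions. We borrow this device from the work of Liu and Lou [14] and of Liu, Lou, Peng and Zhou [15] on linear eigenvalue problems. The wave trains are a multiplicative analogue of the correctors used for equations periodic in $u$ [11]. In the direction $\pi/2$, Theorem 2.3 is close to classical variational results in cylinders [17, 22].

We do not characterize blocking in the normal direction, which is the one-dimensional question of [9]. We also leave open whether (2.1) is optimal when $\kappa>0$, and whether bistable reactions suffice in Theorem 2.2.

**Outline of the paper.** Section 3 studies wave trains. Sections 4 and 5 prove Theorems 2.1 and 2.2. Section 6 proves Theorems 2.3 and 2.4. The appendix recalls the comparison estimates used throughout.

## 3. Wave trains for dilation-invariant reactions

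Let $M>1$ and $m=\log M$. Let $h(x,r)$, $r>0$, be measurable and $l$-periodic in $x$, with $h,h_r,h_{rr}$ bounded on $\mathbb R\times[1,M]$ and
$$h(x,Mr)=Mh(x,r).$$
Then $|h|\le L_hr$ and $|h_r|\le L_h$ for some $L_h$. We set $h(x,0)=0$.

For $k=(k_1,k_2)$ with $k_2>0$, write $D=(\partial_x+k_1\partial_\theta,\ k_2\partial_\theta)$. A *wave train* is a solution $R(k\cdot X-\omega t,x)$ of $r_t=\mathcal Ar+h(x,r)$ whose profile is $l$-periodic in $x$ and satisfies
$$\begin{gathered}D\cdot(\rho d\,DR)+\rho\omega R_\theta+\rho h(x,R)=0,\\ R(\theta+1,x)=MR(\theta,x),\qquad R>0,\qquad R_\theta>0.\end{gathered} \tag{3.1}$$
In this section, integrals are over $(0,1)\times(0,l)$.

**Lemma 3.1.** *For every $k$ with $k_2>0$ there is a wave train. Its frequency $\omega(k)$ is unique and of class $C^1$ in $k$.*

*Proof.* Write $R=e^{m\theta}W$. Then (3.1) becomes an equation for $W$ on the torus $Q=(\mathbb R/\mathbb Z)\times(\mathbb R/l\mathbb Z)$. Its linear part is in divergence form, has bounded coefficients independent of $\theta$, and is uniformly elliptic because $k_2>0$. By Meyers' estimate, it is Fredholm of index zero from $W^{1,q}(Q)$ to $W^{-1,q}(Q)$ for some $q>2$, locally uniformly in $(k,\omega)$. The embedding $W^{1,q}(Q)\subset C(Q)$ is compact. We normalize $\int R=1$ by a translation in $\theta$.

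We use the continuity method with the reactions $\nu h$, $0\le\nu\le1$. For $\nu=0$, the principal periodic eigenfunction $W_0(x)$ of the linear part gives a wave train. Its frequency $\omega_0$ is determined by the principal eigenvalue.

*Openness.* At a wave train, difference quotients show that $\varphi=R_\theta>0$ solves
$$D\cdot(\rho dD\varphi)+\rho\omega\varphi_\theta+\nu\rho h_r(x,R)\varphi=0,\qquad\varphi(\theta+1,x)=M\varphi(\theta,x). \tag{3.2}$$
By the Krein–Rutman theorem, $\varphi$ spans the kernel of this problem. The adjoint kernel is spanned by a continuous function $\psi>0$ satisfying
$$D\cdot(\rho dD\psi)-\rho\omega\psi_\theta+\nu\rho h_r(x,R)\psi=0,\qquad\psi(\theta+1,x)=M^{-1}\psi(\theta,x). \tag{3.3}$$
The derivative of (3.1) in $\omega$ is $\rho\varphi$, which is not in the range since $\int\rho\varphi\psi>0$. The normalization removes the kernel. The implicit function theorem therefore gives a $C^1$ branch $(W,\omega)$ depending on $(\nu,k)$. Along it, $e^{-m\theta}R_\theta$ is continuous in $L^2$ and, by (3.2), locally bounded in $W^{1,q}$. It is thus continuous in $C(Q)$ and stays positive.

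*Closedness.* Comparison with multiples of $e^{\pm L_ht}e^{m(k\cdot X-\omega_0t)}W_0(x)$ gives $m|\omega-\omega_0|\le L_h$. Harnack's inequality then bounds $W$ above and below, and $W$ is bounded in $W^{1,q}$. Any limit solves the equation with $R_\theta\ge0$ and $R_\theta\not\equiv0$. Hence $R_\theta>0$, again by Harnack's inequality.

*Uniqueness.* Each of two profiles lies between two $\theta$-translates of the other. The parabolic equation preserves this order, which forces the frequencies to agree. So $\omega(k)$ coincides locally with the $C^1$ branch. ∎

The next lemma is the key estimate. Let $\mathbf j=(0,1)$.

**Lemma 3.2.** *For all $k$ with $k_2>0$,*
$$\Big|\nabla\omega-\frac{\omega}{2k_2}\mathbf j\Big|^2\le(1+\kappa^2)\frac{\omega^2}{4k_2^2}+2md_+\,|k\cdot\nabla\omega-\omega|. \tag{3.4}$$

*Proof.* Take $\nu=1$, normalize $\int\rho\varphi\psi=1$, and set
$$\langle F\rangle=\int F\rho\varphi\psi,\qquad w=\log(\psi/\varphi).$$
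Differentiate the weak form of (3.1) in $k_i$ and test it with $\psi$. The terms containing $\partial_{k_i}R$ cancel by (3.3), so
$$\partial_{k_i}\omega=\int\rho d\,(\varphi D_i\psi+\psi_\theta D_iR)=\int\rho d\,(\varphi D_i\psi-\psi D_i\varphi).$$
The last step is an integration by parts in $\theta$. Thus
$$\nabla\omega=\langle d\,Dw\rangle. \tag{3.5}$$

Now let $\chi\in H^1(Q)\cap L^\infty(Q)$. Test (3.2) with $\psi\chi$ and (3.3) with $\varphi\chi$, and subtract. This gives
$$\langle d\,Dw\cdot D\chi\rangle=\omega\langle\chi_\theta\rangle .$$
The function $\chi=w+2m\theta$ is periodic in $\theta$, hence admissible. It satisfies $D\chi=Dw+2mk$ and $\chi_\theta=D_2w/k_2+2m$. Using (3.5), we obtain
$$\langle d|Dw|^2\rangle-\frac\omega{k_2}\langle D_2w\rangle=-2m(k\cdot\nabla\omega-\omega).$$
By (3.5) and the Cauchy–Schwarz inequality,
$$\begin{aligned}\Big|\nabla\omega-\frac{\omega}{2k_2}\mathbf j\Big|^2&\le\langle d\rangle\Big\langle d\,\Big|Dw-\frac{\omega}{2k_2d}\mathbf j\Big|^2\Big\rangle\\&=\langle d\rangle\Big(\frac{\omega^2}{4k_2^2}\Big\langle\frac1d\Big\rangle-2m(k\cdot\nabla\omega-\omega)\Big).\end{aligned}$$
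Finally, $d+d_-d_+/d\le d_-+d_+$ implies
$$\langle d\rangle\langle1/d\rangle\le\frac{(d_-+d_+)^2}{4d_-d_+}=1+\kappa^2.\qquad∎$$

The speed of the wave train with direction $\alpha$ and wavelength $1/\lambda$ is
$$c(\alpha,\lambda):=\omega(\lambda e_\alpha)/\lambda.$$
We eliminate its derivative in $\lambda$ by following suitable curves. Fix $\kappa_1>\kappa$, $\alpha_1\in(0,\pi)$ and $\lambda_0>0$, and set
$$b(\alpha)=\frac{\sqrt{\cos^2\alpha+\kappa_1^2}}{\sin\alpha},\qquad\lambda_\pm(\alpha)=\lambda_0\exp\Big(\pm\int_{\alpha_1}^\alpha\frac1b\Big),\qquad N_\pm(\alpha)=c(\alpha,\lambda_\pm(\alpha))^2.$$

**Lemma 3.3.** *In $(0,\pi)$,*
$$\pm(N_\pm'-N_\pm\cot\alpha)\le bN_\pm+2(md_+\lambda_\pm)^2/b.$$

*Proof.* Put $Y=\lambda\,\partial_\lambda c$, $A=\partial_\alpha c-\frac c2\cot\alpha$ and $\mu=md_+\lambda$. In polar coordinates, (3.4) reads
$$\Big(\frac c2+Y\Big)^2+A^2\le\frac{(1+\kappa^2)c^2}{4\sin^2\alpha}+2\mu|Y|.$$
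Since $Y^2-2\mu|Y|\ge-\mu^2$, it gives $A^2+cY\le b^2c^2/4+\mu^2$. Together with $\pm bcA\le A^2+b^2c^2/4$, this yields
$$\pm bcA+cY\le b^2c^2/2+\mu^2.$$
It remains to note that $\pm(N_\pm'-N_\pm\cot\alpha)=\frac2b(\pm bcA+cY)$. ∎

## 4. Dependence on the direction: proof of Theorem 2.1

Let $Z(t,x)$ be the solution of (1.1) with datum $z$. By (H), it increases uniformly to $p$, and $Z<p$. For each $t>0$, $Z_t(t,\cdot)$ lies between two positive constants (see the appendix). By (A.1), for each $t>0$,
$$u^\alpha(t,X)-Z(t,x)\to0\quad\text{as }X\cdot e_\alpha\to-\infty. \tag{4.1}$$

**Lemma 4.1.** *Suppose that, for some $t_0\ge0$, $T>0$ and $K\in\mathbb R$, one has $u^\alpha(t_0+nT,\cdot)\ge z$ in $\{X\cdot e_\alpha\le cnT+K\}$ for all $n\in\mathbb N$. Then $c^*(\alpha)\ge c$.*

*Proof.* Given $\varepsilon>0$, choose $t_1$ with $Z(t_1,\cdot)\ge p-\varepsilon$. Write a large time as $t=t_0+nT+t'$ with $t'\in[t_1,t_1+T]$. By (A.1), $u^\alpha(t,\cdot)\ge p-2\varepsilon$ in $\{X\cdot e_\alpha\le cnT-K_\varepsilon\}$, with $K_\varepsilon$ independent of $t$. For $c'<c$ and large $t$, this set contains $\{X\cdot e_\alpha\le c't\}$. ∎

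**Proposition 4.2.** *Let $\alpha_1,\alpha_2\in(0,\pi)$ and $\varepsilon>0$. There are a positive continuous periodic function $\zeta$ and a reaction $h$ as in Section 3 with the following property. The wave trains associated with $h$, the weight $\rho\zeta^2$ and the diffusivity $d$ satisfy*
$$c^*(\alpha_i)-\varepsilon\le c(\alpha_i,\lambda)\le c^*(\alpha_i)\qquad\text{for }i=1,2\text{ and all small }\lambda>0.$$

*Proof. Step 1: change of unknown.* Let $c_i=c^*(\alpha_i)-\varepsilon$. Choose $T>0$ such that $u^{\alpha_i}(T,\cdot)\ge Z(1,\cdot)$ in $\{X\cdot e_{\alpha_i}\le c_iT\}$ for $i=1,2$. Set $\zeta=Z(T+1,\cdot)$. The substitution $r=1-u/\zeta$ turns (1.1) into
$$r_t=\mathcal Br+H(x,r),\qquad H(x,r)=-\frac{(1-r)\mathcal A\zeta+f(x,(1-r)\zeta)}\zeta,$$
where $\mathcal B$ is the operator $\mathcal A$ with weight $\rho\zeta^2$. After a modification for large $|r|$, $H$ is bounded and has a Lipschitz constant $L$ in $r$. Since $H(x,0)=-Z_t(T+1,x)/\zeta(x)$, there are $\delta,r_0\in(0,1)$ such that
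$$H(x,r)\le-2\delta\quad\text{for }0\le r\le r_0.$$

Put $r^0=1-Z/\zeta$, $r^i=1-u^{\alpha_i}/\zeta$ and $g=1-z/\zeta\in(0,1)$. For some $\delta_1>0$,
$$r^i(T,\cdot)\le g-2\delta_1\quad\text{in }\{X\cdot e_{\alpha_i}\le c_iT\}. \tag{4.2}$$
Choose $\tau\in[T,T+1)$ with $r^0(\tau,\cdot)\le r_0/2$, and let $r_*=\min r^0(\tau,\cdot)>0$. For $t\le\tau$, the functions $r^0,r^1,r^2$ take values in $[r_*,1]$. Finally, take $\eta\in(0,\delta)$ so small that
$$\xi(t):=\eta(1+t)e^{Lt}\quad\text{satisfies}\quad\xi(\tau)\le\min(\delta_1,r_0/2).$$

*Step 2: construction of $h$.* By mollification in $r$, choose $H_\eta$ with $H\le H_\eta\le H+\eta$ and bounded $r$-derivatives. Let $B=\sup|H_\eta|$ and $M\ge\max(2/r_*,B/\delta)$. Let $\chi_0$ be smooth and nonincreasing, equal to $1$ for $r\le1$ and to $0$ for $r\ge1+\eta$. Then $\chi(r)=\chi_0(r)-\chi_0(Mr)$ is nonnegative, is supported in $[1/M,1+\eta]$, and satisfies $\sum_{n\in\mathbb Z}\chi(M^nr)=1$. Define
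$$h(x,r)=\sum_{n\in\mathbb Z}\chi(M^nr)\,M^{-n}H_\eta(x,M^nr).$$
This reaction is dilation invariant. We claim that
$$h\ge H\ \text{ for }0<r\le1,\qquad h\le H+\eta\ \text{ for }\tfrac{1+\eta}M\le r\le2. \tag{4.3}$$
There are three ranges to check.

- For $\frac{1+\eta}M\le r\le1$, we have $h=H_\eta$.
- For $r\le\frac{1+\eta}M$, only indices $n\ge0$ occur. For $n\ge1$, we have $M^{-n}H_\eta(x,M^nr)\ge-\delta\ge H_\eta(x,r)$.
- For $1\le r\le2$, only $n=0$ and $n=-1$ occur, and $MH_\eta(x,r/M)\le-M\delta\le H_\eta(x,r)$.

This proves (4.3). Since $\xi'\ge L\xi+\eta$, the functions $r^j+\xi$, $j=0,1,2$, are supersolutions on $[0,\tau]$ of
$$r_t=\mathcal Br+h(x,r). \tag{4.4}$$
From now on we fix $i\in\{1,2\}$ and write $\alpha=\alpha_i$, $e=e_{\alpha_i}$.

*Step 3: the upper bound.* Let $R$ be a wave train profile for (4.4) with speed $c=c(\alpha,\lambda)$, and set
$$V(t,X)=\zeta(x)\big(1-R(\lambda(X\cdot e-ct),x)\big).$$
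Then $V<\zeta$, $V-\zeta\to0$ as $X\cdot e-ct\to-\infty$, and $V<0$ when $X\cdot e-ct$ is large. By (4.3), $V$ is a subsolution of (1.1) where it is positive. Since $Z(T+2,\cdot)>\zeta$, (4.1) allows us to translate $R$ so that $V(0,\cdot)\le u^\alpha(T+2,\cdot)$. Hence $V(t,\cdot)\le u^\alpha(t+T+2,\cdot)$ for all $t\ge0$. As $\zeta>z$, Lemma 4.1 gives $c\le c^*(\alpha)$.

*Step 4: the lower bound.* Suppose that $c(\alpha,\lambda_n)<c_i$ along a sequence $\lambda_n\to0$. Translate the profiles so that $\max_xR_n(0,x)/g(x)=1$, the maximum being attained at $x_n\in[0,l]$. Let $r_n(t,X)$ be the corresponding solutions of (4.4).

We have $R_n\le M^jg$ for $\theta\le j$, $j\in\mathbb Z$. For $t\le0$, the phase of $r_n$ is at most $\lambda_n(X\cdot e-c_it)$. Thus $r_n\le Mg$ on any compact subset of $\{t\le0\}$ for large $n$. Moreover $r_n(0,X)\le M^{1+\lambda_n|X|}$, so (A.1) gives $r_n\le CM^{\lambda_n|X|}$ for $0\le t\le T+1$.

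A subsequence therefore converges locally uniformly to a bounded solution $r\ge0$ of (4.4) on $(-\infty,T]$, with
$$r\le Mg\ \text{ for }t\le0,\qquad r(0,\cdot)\le g\ \text{ in }\{X\cdot e\le0\}.$$
Let $X_n$ be the point with abscissa $x_n$ on the line $\{X\cdot e=c_iT\}$. These points are bounded because $\sin\alpha>0$. The phase at $(T,X_n)$ is positive, so $r_n(T,X_n)\ge g(x_n)$. Hence
$$r(T,\cdot)\ge g\quad\text{at some point of }\{X\cdot e=c_iT\}. \tag{4.5}$$

Let $P$ be the solution of (4.4) with datum $g$. Comparison with $r^0+\xi$ gives $P(\tau,\cdot)\le r_0$. By (4.3), $h\le-\delta$ for $\frac{1+\eta}M\le r\le r_0$. Hence $P\le\frac{1+\eta}M$ for large times.

By dilation invariance, $MP$ also solves (4.4). Comparing from time $-t$ gives $r(0,\cdot)\le MP(t,\cdot)$ for every $t>0$, so $r(0,\cdot)\le1+\eta$. Consequently $r(0,\cdot)\le r^i(0,\cdot)+\xi(0)$ in $\mathbb R^2$, and therefore $r(T,\cdot)\le r^i(T,\cdot)+\delta_1$. In view of (4.2), this contradicts (4.5). ∎

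*Proof of Theorem 2.1.* Fix $0<\alpha_1<\alpha_2<\pi$ and apply Lemma 3.3 to the wave trains of Proposition 4.2. The change of weight does not affect $\kappa$. For $\alpha_1\le\alpha\le\alpha_2$, Gronwall's lemma gives
$$\begin{aligned}N_+(\alpha)&\le c(\alpha_1,\lambda_0)^2\exp\int_{\alpha_1}^\alpha(\cot+b)+O(\lambda_0^2),\\ N_-(\alpha)&\ge c(\alpha_1,\lambda_0)^2\exp\int_{\alpha_1}^\alpha(\cot-b)-O(\lambda_0^2).\end{aligned}$$
Letting $\lambda_0\to0$ and then $\varepsilon\to0$, we obtain
$$c^*(\alpha_1)^2\exp\int_{\alpha_1}^{\alpha_2}(\cot-b)\le c^*(\alpha_2)^2\le c^*(\alpha_1)^2\exp\int_{\alpha_1}^{\alpha_2}(\cot+b).$$
So $c^*$ vanishes everywhere or nowhere in $(0,\pi)$. In the second case, $N_->0$ on $[\alpha_1,\alpha_2]$ when $\varepsilon$ and then $\lambda_0$ are small. Hence $c^*(\alpha_1)$ and $c^*(\alpha_2)$ have the same sign. Letting $\kappa_1\downarrow\kappa$ proves the Lipschitz property and (2.1).

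Next let $c<c^*(0)$, and choose $T$ with $u^0(T,x)\ge Z(1,x)$ for $x\le cT+l+1$. Consider a solution with $0\le u\le p$ and $u(0,\cdot)\ge z$ in $\{X\cdot e_\alpha\le K\}$. Let $X_0=(x_0,y_0)$ satisfy $X_0\cdot e_\alpha\le K+cT$, and pick $j\in\mathbb Z$ with $cT+1\le x_0-jl\le cT+l+1$.

In the ball of centre $X_0$ and radius $1/|\alpha|$, we have $u(0,X)\ge u^0(0,x-jl)$. By (A.1),
$$u(T,X_0)\ge Z(1,x_0)-o(1)\ge z(x_0)$$
for small $\alpha$, uniformly in $X_0$ and $K$. Iterating and using Lemma 4.1, we get $c^*(\alpha)\ge c$. This completes (i).

If $\kappa=0$, then (2.1) reads $0\le(c^*)'/c^*\le\cot\alpha$ in $(0,\pi/2)$. With the bound at $\alpha=0$, this gives (2.2). The reflection $x\mapsto-x$ gives the rest of (ii). ∎

## 5. Admissible speeds: proof of Theorem 2.2

Necessity follows from Theorem 2.1. If infinitely many of the approximating equations have $c^*(\pi/2)<0$, their speeds are nonpositive and $\gamma\equiv0$. Otherwise (2.2) passes to the limit.

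For sufficiency we may assume $\gamma>0$, since adding a positive constant preserves (2.2). Choose a fine grid $0<\alpha_1<\dots<\alpha_N=\pi/2$ and set
$$c_i^-=\gamma(\alpha_i),\qquad c_i^+=\gamma(\alpha_i)/\sin\alpha_i.$$
By (2.2),
$$\max(c_i^-,c_i^+\sin\alpha)\ge\gamma(\alpha)\quad\text{in }[0,\pi/2]. \tag{5.1}$$
Fix a small $\eta>0$. Since $c^*$ is nondecreasing, it is enough to construct an equation such that
$$c^*\ge\gamma-\eta\ \text{ in }[0,\pi/2],\qquad c^*(\alpha_i)\le\gamma(\alpha_i)+2\eta\ \text{ for all }i. \tag{5.2}$$

Let $c_i(x)=c_i^+$ in the stripes of width $l_1$, which we call corridors, and $c_i(x)=c_i^-$ in those of width $l_2$. One corridor is centred at $x=0$. Fix $\Lambda>\max_ic_i^+$ and set
$$G(c,v)=v(1-v)\big(\Lambda^2(2v-1)+\Lambda c\big),\qquad\Phi(s)=\frac1{1+e^{\Lambda s}}.$$
Then $\Phi''+c\Phi'+G(c,\Phi)=0$ for every $c$. Also $G_v(c_i^\pm,v)<0$ at $v=0$ and $v=1$. We use barriers in the spirit of Fife and McLeod [7].

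**Lemma 5.1.** *There are $\delta\in(0,1/4)$ and $\nu,\mu>0$, independent of $l_1,l_2$, with the following property. Choose a sign and let $s=1/(c_i^+\pm\eta)$. Let $\beta\in C^2(\mathbb R)$ satisfy*
$$|\beta'|+|\beta''|\le\nu,\qquad c_\beta:=(s^2+\beta^2)^{-1/2}\ge c_i^--\eta,\qquad\pm(c_\beta(x)-c_i(x))\ge\eta.$$
*For $t_0\in\mathbb R$, put $S=c_\beta(x)\big(sy+\int_0^x\beta-t+t_0\big)$ and $v=\Phi(S)\pm\delta$. Then*
$$\pm\big(v_t-\Delta v-G(c_i(x),v)\big)\ge\mu.$$

*Proof.* We have $S_t=-c_\beta$ and $\big||\nabla S|^2-1\big|+|\Delta S|\le C\nu(1+S^2)$. Since $\Phi'$ and $\Phi''$ decay exponentially, the left-hand side is at least
$$\eta|\Phi'(S)|\pm\big(G(c_i,\Phi)-G(c_i,\Phi\pm\delta)\big)-C\nu.$$
Where $\Phi$ is close to $0$ or $1$, the middle term is at least $\delta/C$. Elsewhere, the first term is at least $\eta/C$ and the middle one is at least $-C\delta$. Choose $\delta\ll\eta$ and then $\nu\ll\delta$. ∎

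*Step 1: one layer.* Let $c_i^*$ be the speed function of $v_t=\Delta v+G(c_i(x),v)$, with $p=1$ and $z=3/4$. Since $G$ is nondecreasing in $c$ on $[0,1]$, comparison with the homogeneous equation gives $c_i^*\ge c_i^-$.

Apply Lemma 5.1 with the minus sign. Take $\beta$ odd and nondecreasing, with $c_\beta=c_i^--\eta$ outside the central corridor. This is possible for all $i$ once $l_1$ is large, and we fix such an $l_1$.

Since $\int_0^x\beta\ge0$, the subsolution at time $0$ is positive only in a half-plane $\{y\le C\}$. It is also at most $1-\delta$. By (4.1), a translate of it lies below the solution defining $c_i^*(\pi/2)$ at some time. That solution is periodic in $x$, so Lemma 4.1 gives $c_i^*(\pi/2)\ge c_i^+-\eta$. Theorem 2.1(ii) and (5.1) now yield
$$c_i^*\ge\gamma-\eta\quad\text{in }[0,\pi/2].$$

*Step 2: stacking the layers.* For small $a\in(0,1/2)$, let $p_0=0$ and $p_i=p_{i-1}+a^{i-1}$. Define
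$$f(x,u)=a^{i-1}G\Big(c_i(x),\frac{u-p_{i-1}}{a^{i-1}}\Big)\quad\text{for }p_{i-1}\le u\le p_i,$$
and $f=0$ outside $[0,p_N]$. The Lipschitz constant of $f$ does not depend on $a$. Hypothesis (H) holds with $p=p_N$ and $z=p_N-a^{N-1}/4$.

Fix $\alpha\in(0,\pi/2]$, and let $e=e_\alpha$ and $\bar c=\min_jc_j^*(\alpha)$. We show by induction on $i$ that
$$\liminf_{t\to\infty}\ \inf_{X\cdot e\le ct}u^\alpha(t,X)\ge p_i\quad\text{for all }c<\bar c.$$
This is trivial for $i=0$. Assume it for $i-1$, set $v=(u^\alpha-p_{i-1})/a^{i-1}$, and let $c<c'<\bar c$. By the definition of $c_i^*$ and (A.1), there are $T,\varepsilon,K_0>0$ such that, for all $t$ and $K$,
$$\left.\begin{aligned}v(t,\cdot)&\ge3/4&&\text{in }\{X\cdot e\le K\}\\v(t,\cdot)&\ge-\varepsilon&&\text{in }\{X\cdot e\le K+K_0\}\end{aligned}\right\}\ \Longrightarrow\ v(t+T,\cdot)\ge3/4\ \text{ in }\{X\cdot e\le K+cT\}.$$
Here $K$ is arbitrary because the equation is invariant in $y$.

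By the induction hypothesis, $v\ge-\varepsilon$ in $\{X\cdot e\le c't\}$ for $t\ge t_1$, for some $t_1>0$. By (4.1), both conditions hold at time $t_1$ for a very negative $K$. As $c<c'$, we can iterate, and the argument of Lemma 4.1 completes the induction. Thus $c^*(\alpha)\ge\bar c\ge\gamma(\alpha)-\eta$.

For $\alpha=0$, compare with the homogeneous reaction obtained by replacing each $c_i(x)$ by $c_i^-$. Its speed does not depend on the direction. By the same argument, it is at least $\min_ic_i^-\ge\gamma(0)$.

*Step 3: the upper bound.* Apply Lemma 5.1 with the plus sign. Let $\beta_0\ge0$ be the value for which $c_\beta=c_i^-+\eta$. Take $\beta$ periodic with $0\le\beta\le\beta_0$, equal to $0$ in the corridors and to $\beta_0$ outside a neighbourhood of them whose width does not depend on $l_2$.

For $p_{i-1}\le u\le p$ and $v=(u-p_{i-1})/a^{i-1}$, we have $v\le1+2a$ and
$$|a^{1-i}f(x,u)-G(c_i(x),v)|\le Ca.$$
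Choose $a$ with $Ca\le\mu$ and $2a<\delta$. Then $\bar u=p_{i-1}+a^{i-1}(\Phi(S)+\delta)$ is a supersolution wherever $\bar u<p$. Its limit is larger than $p$ as $S\to-\infty$, and smaller than $p$ as $S\to+\infty$.

Let $\bar\beta$ be the mean of $\beta$, and write $(\bar\beta,s)=e_{\alpha'}/c'$ with $c'>0$. For a very negative $t_0$, comparison gives $u^{\alpha'}\le\bar u$, so $c^*(\alpha')\le c'$. Since $0\le\bar\beta\le\beta_0$, we have $\alpha'\le\pi/2$ and
$$\sin\alpha'\ge\frac{c_i^-+\eta}{c_i^++\eta}\ge\sin\alpha_i.$$
Theorem 2.1 then gives $c^*(\alpha_i)\le c'$. Finally, $c'\to c_i^-+\eta$ as $l_2\to\infty$. This proves (5.2) and Theorem 2.2. ∎

## 6. Blocking and unequal diffusivities: proofs of Theorems 2.3 and 2.4

*Proof of Theorem 2.3.* By Theorem 2.1(i), both (a) and (b) are equivalent to $c^*(\pi/2)>0$. We work on the cylinder $\Sigma=(\mathbb R/l\mathbb Z)\times\mathbb R$.

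*Step 1: (c) implies $c^*(\pi/2)>0$.* We build a compactly supported subsolution by minimization, as in [3, 6]. By (c) and the compact embedding $H^1(\mathbb R/l\mathbb Z)\subset C(\mathbb R/l\mathbb Z)$, there is $\varepsilon>0$ such that
$$0\le v\le p\ \text{ and }\ E(v)\le E(p)+2\varepsilon\quad\Longrightarrow\quad v\ge z.$$
Choose $\zeta=(1-\varepsilon')p$, with $\varepsilon'>0$ so small that $E(\zeta)<E(p)+\varepsilon$. Let $w$ minimize
$$\int_{-n}^n\Big(E(w(\cdot,y))+\frac12\int_0^l\rho d\,w_y^2\,dx\Big)dy$$
among functions with $0\le w\le\zeta$ that vanish at $y=\pm n$. Cutting off $\zeta$ shows that the minimum is at most $2nE(\zeta)+C$. Hence, for large $n$, $w(\cdot,y_0)\ge z$ for some $y_0$.

The constraint $w\ge0$ is inactive because $f(x,0)=0$, so downward variations are allowed. Thus $w$, extended by zero, is a stationary subsolution. The solution $W$ starting from $w$ increases to a positive steady state $W_\infty\le p$.

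Let $w^\tau=w(\cdot,\cdot-\tau)$. The set of $\tau$ with $w^\tau\le W_\infty$ is closed and contains $0$. It is also open: by the weak Harnack inequality, $W_\infty-w^\tau$ has a positive lower bound on compact sets, and $W_\infty$ is uniformly continuous. So this set is $\mathbb R$. Hence $W_\infty\ge z$, and comparison with $Z$ gives $W_\infty=p$.

Since $w\le\zeta<p$ has compact support, there is $T$ with $W(T,\cdot)\ge w^\tau$ for all $\tau\in[0,1]$. By (4.1), there are $t_0,\tau_0$ with $u^{\pi/2}(t_0,\cdot)\ge w^\tau$ for all $\tau\le\tau_0$. By induction, $u^{\pi/2}(t_0+jT,\cdot)\ge w^\tau$ for all $\tau\le\tau_0+j$. Lemma 4.1 gives $c^*(\pi/2)\ge1/T$.

*Step 2: the converse.* Suppose that $c^*(\pi/2)>0$ and that (c) fails. Then $E$ has a minimizer $q\not\equiv p$ between $0$ and $p$. Since $0$ and $p$ are steady states, so is $q$. By (H), $(z-q)_+\not\equiv0$.

By the definition of $c^*$, the symmetry $y\mapsto-y$ and (A.1), there are $T,n_0$ such that, for all $n\ge n_0$,
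$$z\mathbf 1_{\{|y|\le n\}}\le u(0,\cdot)\le p\quad\Longrightarrow\quad u(T,\cdot)\ge z\mathbf 1_{\{|y|\le n+1\}}.$$
Take $u(0,\cdot)=q+\chi(y)(p-q)$, where $\chi$ is a cutoff equal to $1$ on $[-n_0,n_0]$. Then
$$\|u(jT,\cdot)-q\|^2_{L^2(\Sigma)}\ge2j\,\|(z-q)_+\|_{L^2(0,l)}^2\quad\text{for all }j\in\mathbb N. \tag{6.1}$$
On the other hand, $u-q$ stays in $H^1(\Sigma)$. The relative energy
$$\int_{\mathbb R}\Big(E(u(t,\cdot,y))-E(q)+\frac12\int_0^l\rho d\,u_y^2\,dx\Big)dy$$
is finite and nonnegative, with derivative $-\int_\Sigma\rho u_t^2$. Hence $u_t\in L^2((0,\infty)\times\Sigma)$. The Cauchy–Schwarz inequality gives $\|u(t,\cdot)-q\|_{L^2(\Sigma)}=o(\sqrt t)$, which contradicts (6.1). ∎

*Proof of Theorem 2.4.* With $g=\rho f$, the equation reads $\rho u_t=\Delta u+g(x,u)$. A front $U(X\cdot e_\alpha-ct,x)$ solves
$$U_{ss}+2\cos\alpha\,U_{sx}+U_{xx}+c\rho U_s+g(x,U)=0\quad\text{on }\mathbb R\times(\mathbb R/l\mathbb Z).$$
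Set
$$c_0=d_-/2,\qquad g_0(x,u)=u(1-u)\big(2u-1+c_0\rho(x)\big),\qquad\Phi(s)=\frac1{1+e^s}.$$
For $g=g_0$, the pair $(\Phi,c_0)$ is a front in *every* direction. We perturb this medium.

Let $L_\alpha:H^2\to L^2$ be the linearization at $\Phi$. Choose a compactly supported $\chi(s)\ge0$ such that $\partial_ug_0(x,\Phi)-\chi$ has a negative upper bound. The operator $\rho\partial_s$ is skew-symmetric. So $\chi-L_\alpha$ is invertible by the Lax–Milgram lemma, and its inverse improves positivity. In particular, $L_\alpha$ is Fredholm of index zero.

The compact operator $\sqrt\chi\,(\chi-L_\alpha)^{-1}\sqrt\chi$ on $L^2(\{\chi>0\})$ has the positive fixed point $\sqrt\chi\,|\Phi'|$. By the Krein–Rutman theorem, $\ker L_\alpha=\mathbb R\Phi'$, and $\ker L_\alpha^*$ is spanned by some $\psi_\alpha>0$. We normalize $\int\rho\psi_\alpha|\Phi'|=1$.

We claim that $\psi_\alpha\ne\psi_{\pi/2}$. Otherwise, subtracting the two adjoint equations gives $\psi_{sx}=0$ for their common value $\psi$. Since $\psi_x\in L^2$, this means $\psi=\psi(s)$. The adjoint equation then says that
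$$\rho(x)\big((1-2\Phi)\psi-\psi'\big)$$
does not depend on $x$. As $\rho$ is not constant, $\psi'=(1-2\Phi)\psi$. So $\psi$ is a multiple of $1/|\Phi'|$, which is not in $L^2$. This proves the claim.

Choose $J(x,u)$ smooth, periodic in $x$ and compactly supported in $0<u<1$, such that
$$\int(\psi_\alpha-\psi_{\pi/2})\,J(x,\Phi)>0.$$
For small $\varepsilon>0$, the reaction $g_\varepsilon=g_0+\varepsilon J$ is bistable for every $x$, and (H) holds with $p=1$ and $z=3/4$. In each direction $\alpha'\in\{\alpha,\pi/2\}$, the implicit function theorem gives a front $U_\varepsilon\in\Phi+H^2$ with speed
$$c_\varepsilon(\alpha')=c_0+\varepsilon\int\psi_{\alpha'}J(x,\Phi)+o(\varepsilon).$$
Hence $c_\varepsilon(\alpha)>c_\varepsilon(\pi/2)>0$.

It remains to identify these speeds with $c^*$. By elliptic estimates, $\partial_sU_\varepsilon<0$ on a large compact set. The same holds outside it by the maximum principle, since $\partial_ug_\varepsilon(x,U_\varepsilon)<0$ there. As in Lemma 5.1, the functions
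$$U_\varepsilon\big(X\cdot e_{\alpha'}-(c_\varepsilon\pm\eta)t+s_0,\,x\big)\pm\delta$$
are super- and subsolutions when $0<\delta\ll\eta$. Comparison, (4.1) and Lemma 4.1 give $|c^*(\alpha')-c_\varepsilon(\alpha')|\le\eta$ for every $\eta>0$. ∎

## A. Appendix

We recall the standard facts used above. The operator $\mathcal A$ satisfies the Harnack inequality and interior Hölder estimates, and its heat kernel has Gaussian upper bounds [2, 20]. See [8] for the elliptic theory.

Let $u$ and $v$ grow at most exponentially in $X$. Suppose that they are a subsolution and a supersolution of (1.1) on the set $\{u>v\}$, and that the reaction has Lipschitz constant $L$ on the relevant range. Then $e^{-Lt}(u-v)_+$ is a subsolution of $w_t=\mathcal Aw$. Hence
$$(u-v)_+(t,X)\le\frac{Ce^{Lt}}t\int_{\mathbb R^2}e^{-|X-X'|^2/(Ct)}\,(u-v)_+(0,X')\,dX', \tag{A.1}$$
where $C$ depends only on the bounds for $\rho$ and $d$. This contains the comparison principle. It also shows that, over bounded times, small or distant changes of the data have a small effect.

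Finally, suppose that $\delta\le\mathcal Az+f(x,z)\le K$. For small $t$, the functions $z+\delta(1-e^{-Lt})/L$ and $z+K(e^{Lt}-1)/L$ are a subsolution and a supersolution. Comparing $Z$ with its time translates then gives
$$\delta e^{-Lt}\le Z_t(t,\cdot)\le Ke^{Lt}\quad\text{for all }t>0.$$
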